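\documentclass[10pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{prop}{Proposition}[section]
 \newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
 \newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
 \newtheorem{rem}{Remark}[section]
 \numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\title[Intervals in projections of perturbed self-similar sets]
{On intervals in all projections of perturbed planar self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short elementary proof of Takahashi's theorem that a planar self-similar set of dimension greater than $1$ has arbitrarily small perturbations whose projections contain intervals in most directions. The proof yields all directions, and it does not need the open set condition.
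\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Intervals in projections of self-similar sets}
By a theorem of Marstrand \cite{Marstrand}, almost every orthogonal projection of a planar Borel set of Hausdorff dimension greater than $1$ has positive length. For self-similar sets, Shmerkin and Solomyak proved that the exceptional directions form a set of dimension zero \cite{SS}. Jin and Sahlsten recently showed that there are no exceptions under a Diophantine condition on the rotations and a corresponding lower bound on the dimension \cite{JS}. The survey \cite{Falconer} describes many related results.

Whether the projections contain intervals is a more delicate question. Takahashi proved in \cite{T} that, under the open set condition, they do so in most directions after a small perturbation. His proof builds on \cite{T0} and on the method of Moreira and Yoccoz \cite{MY}: one chooses a candidate for a \emph{recurrent set}, perturbs the maps at random, and verifies recurrence by a union bound over a fine net. Most of the work in \cite{T} goes into showing that the candidate has measure bounded away from zero. This takes the $L^2$ form of Marstrand's theorem, a count of good and bad words, two steps of renormalization, and several averages over rotation angles.

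In this paper we keep the method of Moreira and Yoccoz, and we remove that work by two observations. First, a suitable subsystem is arbitrarily close to a system of homotheties, so the rotations can be discarded at the start. Second, for homotheties the candidate does not need to be large. The probability that one of its points fails to return is controlled by the \emph{product} of the length of the candidate and the number of pieces lying over the point. The pigeonhole principle makes this product large in every direction, however the pieces are placed.

The passage to a subsystem with a common linear part is borrowed from Peres and Shmerkin \cite[Proposition 6]{PS}. A version of the probabilistic argument for affine maps with a common linear part, under an upper bound on the multiplicity of overlaps, was given by Avila, Crovisier and Wilkinson \cite[Section 7.3]{ACW}. We need no such bound, and no result from these papers is assumed below.

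\subsection{Main results}
By an \emph{IFS} we mean a finite family $\mathcal{F} = \{f_a\}_{a \in \mathcal{A}}$ of contracting similarities of $\mathbb{R}^2$, with reflections allowed. The \emph{self-similar set} generated by $\mathcal{F}$ is the unique nonempty compact set $K$ with $K = \bigcup_a f_a(K)$. For a word $w = a_1 \cdots a_m$ we put $f_w = f_{a_1} \circ \cdots \circ f_{a_m}$, and we denote the contraction ratio of $f_w$ by $r_w$. As in \cite{T}, the given set $K$ is placed in $I = [0,1]^2$, and $\|f\|_I = \sup_{x \in I} |f(x)|$. The projection in the direction $\theta \in [0,\pi)$ is
\begin{equation*}
\Pi_\theta x = x \cdot (-\sin\theta, \cos\theta).
\end{equation*}

\begin{dfn}[\cite{T}]\label{close}
Two self-similar sets are \emph{$\epsilon$-close} if they are generated by IFSs $\{f_a\}$ and $\{\tilde f_a\}$ on the same alphabet such that, for each $a$, the maps $f_a$ and $\tilde f_a$ have the same ratio $r_a$ and $\|f_a - \tilde f_a\|_I < \epsilon r_a$.
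\end{dfn}

We prove the following theorem.

\begin{thm}\label{main}
Let $K \subset I$ be generated by an IFS $\mathcal{F} = \{f_a\}_{a \in \mathcal{A}}$ with $\sum_a r_a > 1$, and let $\epsilon > 0$. Then there are $m \geq 1$ and an IFS $\{\tilde f_w\}_{w \in \mathcal{A}^m}$, generating a set $\widetilde K$, such that
\begin{itemize}
\item[(i)] $\tilde f_w$ has ratio $r_w$ and $\|f_w - \tilde f_w\|_I < \epsilon r_w$ for every $w \in \mathcal{A}^m$;
\item[(ii)] $\Pi_\theta \widetilde K$ contains an interval for every $\theta \in [0,\pi)$.
\end{itemize}
\end{thm}

It contains the main theorem of \cite{T}, which reads as follows.

\begin{thm}[Takahashi]\label{takahashi}
Let $K \subset I$ be a self-similar set with the open set condition and $\dim_H K > 1$, and let $\epsilon > 0$. Then there are a self-similar set $\widetilde K$ that is $\epsilon$-close to $K$ and an open set $E \subset [0,\pi)$ with $|[0,\pi) \setminus E| < \epsilon$, such that $\Pi_\theta \widetilde K$ contains an interval whenever $\theta \in E$.
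\end{thm}

To deduce this, take any IFS that generates $K$. If $\sum_a r_a \leq 1$, then the covers $\{f_w(K)\}_{w \in \mathcal{A}^n}$ satisfy $\sum_w \diam f_w(K) \leq \diam K$ for all $n$, which forces $\dim_H K \leq 1$. Hence Theorem \ref{main} applies. Since $\{f_w\}_{w \in \mathcal{A}^m}$ also generates $K$, the set $\widetilde K$ is $\epsilon$-close to $K$, and we can take $E = (0,\pi)$.

\begin{rem}
As in \cite{T}, the maps that we perturb are compositions of the original generators. Definition \ref{close} would also let one add redundant generators and so raise the similarity dimension. We do not use this freedom. Our perturbed system has the same similarity dimension as $\mathcal{F}$, which is $\dim_H K$ if $\mathcal{F}$ satisfies the open set condition.
\end{rem}

\begin{rem}
Every map that we change is replaced by a homothety $x \mapsto \rho x + y$. Thus a system of homotheties remains a system of homotheties.
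\end{rem}

\subsection{Structure of the paper}
Section \ref{recurrence} contains the recurrence criterion. In Section \ref{proof_main} we state the key proposition, which concerns homotheties only, and derive Theorem \ref{main} from it. The key proposition is proved in Section \ref{proof_key}.

\section{Homotheties and recurrent sets}\label{recurrence}

Let $0 < \rho < 1$, and let $G$ be the self-similar set generated by the homotheties $g_i(x) = \rho x + y_i$, $1 \leq i \leq N$. For such maps the criterion of \cite{MY, T0, T} takes a simple form.

\begin{dfn}
A nonempty bounded set $L \subset \mathbb{R}$ is \emph{recurrent in the direction $\theta$} if
\begin{equation*}
L \subset \bigcup_{i=1}^N (\rho L + \Pi_\theta y_i).
\end{equation*}
\end{dfn}

\begin{lem}\label{criterion}
If $L$ is recurrent in the direction $\theta$, then $L \subset \Pi_\theta G$.
\end{lem}

\begin{proof}
Let $\eta = \sup_{t \in L} \dist(t, \Pi_\theta G) < \infty$. Each map $t \mapsto \rho t + \Pi_\theta y_i$ sends $\Pi_\theta G$ into itself, so recurrence gives $\eta \leq \rho\eta$. Hence $\eta = 0$, and the lemma follows because $\Pi_\theta G$ is closed.
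\end{proof}

\section{Proof of the main theorem}\label{proof_main}

\subsection{The key proposition}
Nothing is assumed about the distribution of the points $x_i$ in the next statement. They may even coincide.

\begin{prop}\label{key}
For every $s > 1$, the following holds for all sufficiently small $\rho > 0$. Let $x_1, \dots, x_N$ be points of the closed unit disc, with $N \geq \rho^{-s}$. Then there are vectors $\omega_i \in \mathbb{R}^2$ with $|\omega_i| \leq 4$ such that every projection of the self-similar set $G$ generated by
\begin{equation*}
g_i(x) = x_i + \rho(x + \omega_i), \qquad 1 \leq i \leq N,
\end{equation*}
contains an interval of length $2\rho$.
\end{prop}

We postpone its proof to Section \ref{proof_key}. For the rest of this section, let $K$, $\mathcal{F}$ and $\epsilon$ be as in Theorem \ref{main}, and put $\delta = \epsilon/6$. Fix a word $u$ with $\diam f_u(K) \leq \delta$ and a point $p \in f_u(K)$.

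\subsection{Choice of a subsystem}

\begin{lem}\label{subsystem}
There is $s > 1$ such that, for some arbitrarily small values of $\rho > 0$, one can find $m \geq 1$ and a set $W \subset \mathcal{A}^m$ with the following properties:
\begin{itemize}
\item[(i)] $|W| = \rho^{-s}$, and every word of $W$ begins with $u$;
\item[(ii)] the maps $f_w$, $w \in W$, have a common linear part $\rho O$, where $O$ is orthogonal and $\|O - \mathrm{Id}\| < \delta$.
\end{itemize}
\end{lem}

\begin{proof}
In complex notation the linear part of $f_a$ is $z \mapsto \lambda_a z$ or $z \mapsto \lambda_a \bar z$. For $v \in \mathcal{A}^n$, the linear part of $f_v$ is therefore $z \mapsto \lambda z$ or $z \mapsto \lambda \bar z$, where $\lambda$ is a product of $n$ factors taken from the numbers $\lambda_a$ and $\bar\lambda_a$. So the maps $f_{uv}$, $v \in \mathcal{A}^n$, have at most $2(n+1)^{2|\mathcal{A}|}$ different linear parts. On the other hand,
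\begin{equation*}
\sum_{v \in \mathcal{A}^n} r_{uv} = r_u \Big( \sum_{a \in \mathcal{A}} r_a \Big)^n
\end{equation*}
grows exponentially with $n$. Fixing a large $n$, we obtain a set $V$ of words $uv$ whose maps have a common linear part $rR$, with $R$ orthogonal and $|V| r > 1$. Thus $|V| = r^{-s}$ for some $s > 1$.

Since the orthogonal group is compact, there are arbitrarily large $j$ with $\|R^j - \mathrm{Id}\| < \delta$. For such $j$, take $W = V^j$, $\rho = r^j$ and $O = R^j$.
\end{proof}

\subsection{The perturbed system}

\begin{proof}[Proof of Theorem \ref{main}]
Take $s$, $\rho$, $m$, $W$ and $O$ from Lemma \ref{subsystem}, with $\rho$ small enough for Proposition \ref{key}. Put $h(x) = p + \delta x$. For $w \in W$, both $p$ and $f_w(p)$ lie in $f_u(K)$, so $x_w = h^{-1}(f_w(p))$ lies in the closed unit disc. Applied to these points, Proposition \ref{key} provides vectors $\omega_w$, homotheties $g_w$ and a set $G$. Define
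\begin{equation*}
\tilde f_w =
\begin{cases}
h \circ g_w \circ h^{-1} & \text{if } w \in W, \\
f_w & \text{if } w \in \mathcal{A}^m \setminus W.
\end{cases}
\end{equation*}
For $w \in W$ we have
\begin{equation*}
f_w(x) = f_w(p) + \rho O(x - p), \qquad
\tilde f_w(x) = f_w(p) + \rho(x - p) + \delta\rho\,\omega_w.
\end{equation*}
Both maps have ratio $\rho$, and since $p \in I$,
\begin{equation*}
\|f_w - \tilde f_w\|_I \leq (\sqrt 2 + 4)\,\delta\rho < \epsilon\rho.
\end{equation*}
This proves (i). The set $h(G)$ is generated by the subsystem $\{\tilde f_w\}_{w \in W}$, so it is contained in $\widetilde K$. Each of its projections contains an interval of length $2\delta\rho$, which proves (ii).
\end{proof}

\section{Proof of the key proposition}\label{proof_key}

We assume throughout that $\rho \leq 1/2$, and we write $H = 1 + \log(3/\rho)$.

\subsection{Construction of the set $L(\theta)$}
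Fix $\theta \in [0,\pi)$, and round each of the $N$ numbers $\Pi_\theta x_i$ to a nearest point of $\rho\mathbb{Z}$. The rounded values have modulus at most $1 + \rho/2 \leq 5/4$, and at most $2/\rho + 2 \leq 3/\rho$ different values occur. List these values so that their multiplicities satisfy $N_1 \geq N_2 \geq \cdots$, and choose $k$ to maximize $kN_k$. Then
\begin{equation}\label{pigeonhole}
\rho^{-s} \leq N = \sum_j N_j \leq \sum_{1 \leq j \leq 3/\rho} \frac{kN_k}{j} \leq H\, k N_k.
\end{equation}
Let $D(\theta)$ consist of the first $k$ values in the list, and put
\begin{equation*}
L(\theta) = D(\theta) + [-\rho, \rho] \subset [-2,2].
\end{equation*}

\subsection{Random translations}
Choose $\omega_1, \dots, \omega_N$ independently and uniformly in the disc $\{|\omega| \leq 4\}$. For every $\theta$, the density of $\Pi_\theta \omega_i$ at $\xi \in [-4,4]$ is $\sqrt{16 - \xi^2}/(8\pi)$, which exceeds $1/10$ on $[-3,3]$. Put $y_i = x_i + \rho\,\omega_i$, so that $g_i(x) = \rho x + y_i$ and $|y_i| \leq 3$. We say that a pair $(\theta, t)$ \emph{returns} if
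\begin{equation}\label{returns}
|t - \Pi_\theta y_i - \rho z| < \rho^2/2
\end{equation}
for some index $i$ and some $z \in D(\theta)$.

\begin{lem}\label{probability}
For each $\theta \in [0,\pi)$ and $t \in L(\theta)$, the probability that $(\theta,t)$ does not return is at most $\exp\big(-\rho^{1-s}/(10H)\big)$.
\end{lem}

\begin{proof}
The point $t$ is within $\rho$ of a value in $D(\theta)$, and that value has multiplicity at least $N_k$. Hence at least $N_k$ indices $i$ satisfy $|t - \Pi_\theta x_i| \leq 3\rho/2$. For such an index, put $\tau_i = (t - \Pi_\theta x_i)/\rho$. Then (\ref{returns}) says that $\Pi_\theta \omega_i$ lies in the open interval of length $\rho$ centered at $\tau_i - z$.

As $z$ ranges over $D(\theta) \subset \rho\mathbb{Z}$, we get $k$ disjoint intervals. They lie in $[-3,3]$, because $|\tau_i| + |z| + \rho/2 \leq 3/2 + 5/4 + 1/4 = 3$. So each of these indices satisfies (\ref{returns}) for some $z \in D(\theta)$ with probability at least $k\rho/10$. By independence and (\ref{pigeonhole}), the probability that all of them fail is at most
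\begin{equation*}
\Big(1 - \frac{k\rho}{10}\Big)^{N_k}
\leq \exp\Big(-\frac{\rho\, k N_k}{10}\Big)
\leq \exp\Big(-\frac{\rho^{1-s}}{10H}\Big). \qedhere
\end{equation*}
\end{proof}

\subsection{Recurrence in every direction}

\begin{proof}[Proof of Proposition \ref{key}]
Fix a finite $(\rho^2/12)$-dense subset $\Theta$ of $[0,\pi)$ and, for each $\theta \in \Theta$, a finite $(\rho^2/4)$-dense subset $\Delta(\theta)$ of $L(\theta)$. These sets do not depend on the $\omega_i$. We can choose them so that there are at most $C\rho^{-4}$ pairs $(\theta, t)$ with $\theta \in \Theta$ and $t \in \Delta(\theta)$, where $C$ is an absolute constant. Since $s > 1$ and $H = 1 + \log(3/\rho)$, we have
\begin{equation*}
C\rho^{-4} \exp\Big(-\frac{\rho^{1-s}}{10H}\Big) < 1
\end{equation*}
once $\rho$ is small in terms of $s$. By Lemma \ref{probability}, we can then fix $\omega_1, \dots, \omega_N$ so that all of these pairs return.

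Now let $\theta' \in [0,\pi)$ be arbitrary, and pick $\theta \in \Theta$ with $|\theta' - \theta| \leq \rho^2/12$. Given $t' \in L(\theta)$, pick $t \in \Delta(\theta)$ with $|t' - t| \leq \rho^2/4$, and let $i$ and $z \in D(\theta)$ satisfy (\ref{returns}). Then
\begin{align*}
|t' - \Pi_{\theta'} y_i - \rho z|
&\leq |t' - t| + |t - \Pi_\theta y_i - \rho z| + |\theta - \theta'|\,|y_i| \\
&\leq \frac{\rho^2}{4} + \frac{\rho^2}{2} + \frac{\rho^2}{4} = \rho^2.
\end{align*}
Since $[z - \rho, z + \rho] \subset L(\theta)$, it follows that $t' \in \rho L(\theta) + \Pi_{\theta'} y_i$. Thus $L(\theta)$ is recurrent in the direction $\theta'$. By Lemma \ref{criterion}, the projection $\Pi_{\theta'} G$ contains $L(\theta)$, and hence an interval of length $2\rho$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACW}
A.~Avila, S.~Crovisier and A.~Wilkinson,
\emph{$C^1$ density of stable ergodicity},
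Adv. Math. \textbf{379} (2021), 107496; arXiv:1709.04983.

\bibitem{Falconer}
K.~J.~Falconer,
\emph{Seventy years of fractal projections},
arXiv:2602.22002 (2026).

\bibitem{JS}
X.~Jin and T.~Sahlsten,
\emph{Diophantine conditions for absolute continuity of projections for self-similar measures},
arXiv:2611.12607 (2026).

\bibitem{Marstrand}
J.~M.~Marstrand,
\emph{Some fundamental geometrical properties of plane sets of fractional dimensions},
Proc. London Math. Soc. (3) \textbf{4} (1954), 257--302.

\bibitem{MY}
C.~G.~Moreira and J.-C.~Yoccoz,
\emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions},
Ann. of Math. (2) \textbf{154} (2001), 45--96.

\bibitem{PS}
Y.~Peres and P.~Shmerkin,
\emph{Resonance between Cantor sets},
Ergodic Theory Dynam. Systems \textbf{29} (2009), 201--221.

\bibitem{SS}
P.~Shmerkin and B.~Solomyak,
\emph{Absolute continuity of self-similar measures, their projections and convolutions},
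Trans. Amer. Math. Soc. \textbf{368} (2016), 5125--5151.

\bibitem{T0}
Y.~Takahashi,
\emph{Sums of two homogeneous Cantor sets},
Trans. Amer. Math. Soc. \textbf{372} (2019), 1817--1832.

\bibitem{T}
Y.~Takahashi,
\emph{On the interior of projections of planar self-similar sets},
arXiv:1807.11801 (2018).

\end{thebibliography}

\end{document}
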